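\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\num}{num}
\DeclareMathOperator{\den}{den}
\newcommand{\w}{\mathbf w}
\newcommand{\bv}{\mathbf v}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cM}{\mathcal M}

\begin{document}
\title{A Ramanujan-type formula for products of zeta values and its completeness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The formula of Dixit and Gupta for $\zeta^2(2m+1)$, its version with an extra variable $z$, and the formula of Banerjee and Sahani for $\zeta^k(2m+1)$ are placed in one transformation with $k$ free complex parameters. We then determine all algebraic and differential relations among the series of these authors and their images under $\mathrm{GL}_2^+(\Q)$, for all integers $m$ and any fixed $z\in\C$ or $k\ge2$, with coefficients meromorphic at a boundary point. They all follow from the inversion formula and an analogue of Bol's identity. In particular, these formulas, unlike Ramanujan's, extend to no other element of the modular group. The series have natural boundaries and satisfy no algebraic differential equation.
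\end{abstract}
\maketitle

\section{Introduction}
The values of the Riemann zeta function at even positive integers were found by Euler. At odd integers, the nearest substitute for his evaluation is Ramanujan's formula. For $\alpha,\beta>0$ with $\alpha\beta=\pi^2$ and a non-zero integer $m$, it reads
\begin{align}\label{ram}
\alpha^{-m}\bigg\{\frac{\zeta(2m+1)}2+\sum_{n=1}^\infty\frac{n^{-2m-1}}{e^{2\alpha n}-1}\bigg\}
&=(-\beta)^{-m}\bigg\{\frac{\zeta(2m+1)}2+\sum_{n=1}^\infty\frac{n^{-2m-1}}{e^{2\beta n}-1}\bigg\}\nonumber\\
&\quad-2^{2m}\sum_{j=0}^{m+1}\frac{(-1)^jB_{2j}B_{2m+2-2j}}{(2j)!(2m+2-2j)!}\alpha^{m+1-j}\beta^j.
\end{align}
The series here are Eisenstein series or their Eichler integrals, and \eqref{ram} is the case $\tau\mapsto-1/\tau$ of a law valid for the whole modular group; see Berndt \cite{berndt}.

Building on work of Koshliakov, Dixit and Gupta \cite{dg} found the counterpart of \eqref{ram} for $\zeta^2(2m+1)$. With $\epsilon=e^{\pi i/4}$ and $\sigma_z(n)=\sum_{d\mid n}d^z$, let
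\begin{align*}
\Omega_\alpha(x,z)&:=2\sum_{j=1}^\infty\sigma_{-z}(j)j^{z/2}\Big(e^{\pi iz/4}K_z(4\alpha\epsilon\sqrt{jx})+e^{-\pi iz/4}K_z(4\alpha\bar\epsilon\sqrt{jx})\Big),\\
\Phi(\alpha,z)&:=\sum_{n=1}^\infty\frac{\sigma_{-z}(n)n^{z/2}\Omega_\alpha(n,z)}{n^{2m+1}}+\frac{\zeta(2m+1)}2\Big(\frac\alpha\pi\Big)^{z}\zeta(2m+1-z)\zeta(1+z)\\
&\qquad+\frac{\zeta(2m+1)}{2\cos(\pi z/2)}\Big(\frac\alpha\pi\Big)^{-z}\zeta(2m+1+z)\zeta(1-z).
\end{align*}
Their main theorem \cite[Theorem 2.2]{dg} states that, if $z$ is neither $0$, $\pm2m$ nor an odd integer, then
\begin{multline}\label{dgeq}
\alpha^{-2m}\Phi(\alpha,z)-(-\beta^2)^{-m}\Phi(\beta,-z)\\
=\pi2^{2m}\sum_{j=0}^{m+1}\frac{(-1)^{m+j}B_{2j}B_{2m+2-2j}\,\zeta(2m+2-2j-z)\zeta(2j+z)}{(2j)!(2m+2-2j)!}\Big(\frac\alpha\beta\Big)^{2j-m-1+z/2}.
\end{multline}
The formula for $\zeta^2(2m+1)$ is the limit $z\to0$.

Several of the questions raised in \cite{dg} have since been answered. Banerjee and Sahani \cite{bs} obtained a formula for $\zeta^k(2m+1)$ for every $k$. Chavan, Chavan, Vignat and Wakhare \cite{ccvw} recovered the case $z=0$, $m>0$ from a partial fraction identity for general Dirichlet series. Analogues over number fields are due to Banerjee, Gupta and Kumar \cite{bgk}, to Bansal and Maji \cite{bm} and, for \eqref{dgeq} itself, to Gautam \cite{gautam}. See also the survey \cite{survey}.

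All of these results concern a single inversion. Dixit and Gupta suggested in \cite[Section 6]{dg} that their series may be connected with the theory of modular forms, and this leads to the following question. Is \eqref{dgeq}, like \eqref{ram}, one case of a law for the full modular group? More generally, do the new series have anything like Hecke relations, or Ramanujan's differential equations, or the identity $E_4^2=E_8$? We first generalize \eqref{dgeq}, and then answer these questions in the negative by finding all the relations that the series satisfy.

\section{New results}
Throughout, $\tau$ lies in the upper half-plane $\mathbb H$, $x=-i\tau$, and powers are principal. For $\w=(w_1,\dots,w_k)\in\C^k$ and $c>1+\max_j|\Re w_j|$, put
\begin{equation}\label{defE}
Z_\w(s):=\prod_{j=1}^k\zeta(w_j+s)\zeta(w_j-s),\qquad
E_\w(\tau):=\frac1{2\pi i}\int_{(c)}\frac{Z_\w(s)\,x^{-s}}{2\sin\frac\pi2(w_1-s)}\,ds.
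\end{equation}
We write $\w+m$ for $(w_1+m,\dots,w_k+m)$. By the functional equation of $\zeta(s)$, we have $E_\w(\tau)=\sum_{n\ge1}b(n)V(nx)$, where $\sum b(n)n^{-s}=\prod_j\zeta(s+w_j)\zeta(s+1-w_j)$ and $V$ is the rapidly decreasing function
\begin{equation*}
V(x)=\frac1{2\pi i}\int_{(c)}\prod_{j=1}^k\frac{\Gamma(1-w_j+s)}{(2\pi)^{1-w_j+s}}\prod_{j=2}^k\Big(2\sin\frac\pi2(w_j-s)\Big)x^{-s}\,ds.
\end{equation*}
For $k=1$ this is a Lambert series:
\begin{equation}\label{lambert}
E_{(u)}(\tau)=x^{1-u}f_u(\tau),\qquad f_u(\tau):=\sum_{n=1}^\infty\sigma_{1-2u}(n)e^{2\pi in\tau}.
\end{equation}
For $x=\alpha^2/\pi^2$, Lemma 4.1 of \cite{dg} gives
\begin{equation*}
E_{(m+1-z/2,\,m+1+z/2)}(\tau)=x^{-m}\sum_{n=1}^\infty\frac{\sigma_{-z}(n)n^{z/2}\Omega_\alpha(n,z)}{n^{2m+1}}.
\end{equation*}
For $x=(\alpha/\pi)^k$, the series of \cite{bs} is $2^{1-k}x^mE_{(m+1,\dots,m+1)}(\tau)$. Our first result places no restriction on $\w$.

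\begin{theorem}\label{T1}
Let $k\ge1$, $\w\in\C^k$ and $1\le j\le k$. Let $\w^*$ be $\w$ with $w_1$ and $w_j$ interchanged, define $m\in\C$ by $w_1+w_j=2m+2$, and take $c$ as above with $c+\Re w_j\notin2\Z$. Then, for $\tau\in\mathbb H$,
\begin{multline}\label{master}
E_\w(\tau)-e^{\pi im}E_{\w^*}(-1/\tau)=e^{\pi im}\sum_{|\Re s|<c}\operatorname{Res}\frac{Z_\w(s)x^{-s}}{2\sin\frac\pi2(w_j+s)}\\
-\frac{e^{\pi iw_1/2}\sin\pi m}{4\pi i}\int_{(c)}\frac{Z_\w(s)\,\tau^{-s}\,ds}{\sin\frac\pi2(w_1-s)\sin\frac\pi2(w_j+s)}.
\end{multline}
The right side extends holomorphically to $\C\setminus(-\infty,0]$. It is a finite linear combination of functions $\tau^a\log^b\tau$, with $a\in\C$ and $b\in\Z_{\ge0}$, if and only if $m\in\Z$. If $m\in\Z$, and the $2k$ numbers $\pm(w_n-1)$ are distinct and lie outside $w_1+2\Z$, it equals
\begin{equation}\label{explicit}
\frac1\pi\sum_{n=0}^{m+1}(-1)^{n+1}Z_\w(w_1-2n)x^{2n-w_1}-\sum_{n=1}^k\frac{P_n}2\bigg(\frac{x^{w_n-1}}{\cos\frac\pi2(w_1+w_n)}+\frac{x^{1-w_n}}{\cos\frac\pi2(w_1-w_n)}\bigg),
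\end{equation}
where $P_n=\zeta(2w_n-1)\prod_{r\ne n}\zeta(w_r-w_n+1)\zeta(w_r+w_n-1)$.
\end{theorem}

Taking $k=j=2$ and $m\in\Z$ gives \eqref{dgeq}, and taking $\w=(m+1,\dots,m+1)$ gives the theorem of \cite{bs}. For $k=1$, the right side of \eqref{master} is essentially the period function of Lewis and Zagier \cite{lz} and of Bettin and Conrey \cite{bc}; see also \cite{dkk}. The proof is a contour shift of the kind used in these papers. The substance of the present paper is that there is nothing to add to such formulas.

Let $G$ be the group of M\"obius maps given by rational matrices of positive determinant. Fix an irrational real number $\tau_0$, and let $K$ be the field of germs of meromorphic functions at $\tau_0$. We regard functions on $\mathbb H$ as functions on small half-discs about $\tau_0$. Thus $K$ contains all automorphy factors, period polynomials and period functions such as the right side of \eqref{master}. Our main result is the following.

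\begin{theorem}\label{T2}
Let $k\ge2$, and let $\w\in\C^k$ satisfy $\Re(w_j+w_{j'})\ge2$ for all $j\ne j'$. Then the functions
\begin{equation}\label{free}
\frac{d^\ell}{d\tau^\ell}E_{\w+m}(g\tau)\qquad(m,\ell\in\Z_{\ge0},\ g\in G,\ g\tau_0>0)
\end{equation}
are algebraically independent over $K$.
\end{theorem}

\begin{remark}
The condition $k\ge2$ is necessary, since $f_u(\tau+1)=f_u(\tau)$. The condition $g\tau_0>0$ selects one map from each pair $\{g,-1/g\}$, and cannot be dropped because of \eqref{master}.
\end{remark}

This covers the whole range of \eqref{dgeq}, including the excluded values of $m$ and $z$. Write $F_1\equiv F_2$ if $F_1-F_2$ extends holomorphically to $\C\setminus(-\infty,0]$. Let $D=\tau\,d/d\tau$ and $(a)_n=a(a+1)\cdots(a+n-1)$.

\begin{theorem}\label{T3}
Let $\w=(1-z/2,1+z/2)$ with $z\in\C$, or let $\w=(1,\dots,1)$ with $k\ge2$. Put $S_m=E_{\w+m}$ for $m\in\Z$. Then
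\begin{align}
S_m(-1/\tau)&\equiv-e^{-\pi i(w_1+m)}S_m(\tau)&&(m\in\Z),\label{rel1}\\
S_{-m-1}(\tau)&\equiv\frac{i^{(k-1)(2m+1)}}{(2\pi)^{k(2m+1)}}\prod_{j=1}^k(1-w_j-m-D)_{2m+1}\,S_m(\tau)&&(m\ge0).\label{rel2}
\end{align}
Every polynomial relation over $K$ among the functions $S_m(g\tau)$, $m\in\Z$, $g\in G$, and their derivatives is a consequence of \eqref{rel1} and \eqref{rel2}, applied at the points $g\tau$ with $g\tau_0>0$.
\end{theorem}

Relation \eqref{rel2} is the analogue of Bol's identity, which recovers an Eisenstein series from its Eichler integral. By \eqref{master}, the series with $-z$ in place of $z$ add nothing new.

\begin{corollary}\label{C}
Let $S=S_m$ be any one of the functions in Theorem \ref{T3}.

\textup{(i)} For $g\in G$, the functions $S(\tau)$, $S(g\tau)$ and their derivatives satisfy a non-trivial polynomial relation over $K$ if and only if $g\tau=\tau$ or $g\tau=-1/\tau$.

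\textup{(ii)} $S$ satisfies no algebraic differential equation over $K$. This remains true if quasimodular forms and their repeated integrals are adjoined to $K$.

\textup{(iii)} The real axis is the natural boundary of $S$. Thus \eqref{dgeq} holds for $|\arg\alpha|<\pi/4$, the formula of \cite{bs} holds for $|\arg\alpha|<\pi/(2k)$, and their series cannot be continued beyond these sectors.
\end{corollary}

Part (iii) corrects, for $k\ge2$, a remark in \cite{bs} that the formula continues to $\Re\alpha>0$.

Section \ref{prelim} lists the known results that we need. Section \ref{formula} proves Theorem \ref{T1} and deduces Theorem \ref{T3} and Corollary \ref{C} from Theorem \ref{T2}. The proof of Theorem \ref{T2} is set up in Section \ref{reduction} and splits into two cases, treated in Sections \ref{caseA} and \ref{caseB}. For the series in \eqref{dgeq}, these are the cases $\Re z=0$ and $\Re z\ne0$.

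\section{Nuts and bolts}\label{prelim}
We use the functional equation in the form
\begin{equation}\label{fe}
\zeta(w-s)=2(2\pi)^{w-s-1}\Gamma(1-w+s)\sin\big(\tfrac\pi2(w-s)\big)\zeta(1-w+s).
\end{equation}
For fixed $\Re s>0$ and $|\Im s|\le2N$, we have \cite[Theorem 4.11]{titch}
\begin{equation}\label{afe}
\zeta(s)=\sum_{n\le N}n^{-s}+\frac{N^{1-s}}{s-1}+O(N^{-\Re s}).
\end{equation}
Let $d(n)=\sigma_0(n)$. For $A,\varepsilon>0$ there is an $A'$ such that \cite{landreau}
\begin{equation}\label{land}
d(n)^A\ll\sum_{e\mid n,\ e\le n^\varepsilon}d(e)^{A'}.
\end{equation}

The fundamental lemma of the sieve \cite[Theorem 2.5]{hr} gives, for each $\kappa\in\mathbb N$, a $\vartheta>0$ with the following property. From an interval of large length $Y$, delete at most $\min(\kappa,p/2)$ residue classes modulo each prime $p\le Y^{2\vartheta}$. Then $\gg_\kappa Y(\log Y)^{-\kappa}$ integers remain.

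Given $\w$, a real $y$ and $\varepsilon>0$, there are, for large $Y$, $\gg Y/\log Y$ primes $p\in[Y,Y^2]$ with
\begin{equation}\label{bohr}
|p^{-i\Im w_j}-e^{-iy\Im w_j}|<\varepsilon\qquad(1\le j\le k).
\end{equation}
Indeed, by almost periodicity, every long enough interval contains a subinterval of fixed length of admissible values of $\log p$, and the prime number theorem applies.

Functions are \emph{differentially independent} over a differential field if they and all their derivatives are algebraically independent over it. Differential transcendence degree is additive in towers and vanishes for extensions generated by solutions of algebraic differential equations \cite[Chapter II]{kolchin}.

For $r=q/n$ in lowest terms with $n>0$, put $\num r=|q|$, $\den r=n$ and $\|r\|=(q^2+n^2)^{1/2}$. The letters $A$ and $\delta$ denote large and small positive constants, not always the same.

\section{The transformation with $k$ parameters and its consequences}\label{formula}
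\begin{proof}[Proof of Theorem \ref{T1}]
Put $a=\frac\pi2(w_1-s)$ and $b=\frac\pi2(w_j+s)$. Since $Z_\w=Z_{\w^*}$ is even,
\begin{equation*}
E_{\w^*}(-1/\tau)=\frac1{2\pi i}\int_{(-c)}\frac{Z_\w(s)x^{-s}}{2\sin b}\,ds.
\end{equation*}
The integrand decays exponentially in vertical strips, so we may move the line to $\Re s=c$. As $a+b=\pi(m+1)$, we have
\begin{equation*}
\frac1{\sin a}-\frac{e^{\pi im}}{\sin b}=-\frac{e^{ia}\sin\pi m}{\sin a\sin b},\qquad e^{ia}x^{-s}=e^{\pi iw_1/2}\tau^{-s}.
\end{equation*}
This gives \eqref{master}. The integral there converges for $|\arg\tau|<\pi$. For $\tau>0$, its product with $\tau^c$ is the Fourier transform, in $\log\tau$, of a non-zero integrable function. So this product is not identically zero, and tends to $0$ as $\log\tau\to\pm\infty$. No finite linear combination of the functions $\tau^a\log^b\tau$ behaves in this way.

If $m\in\Z$, the integral drops out and $e^{\pi im}/\sin b=1/\sin a$. Under the last hypothesis of the theorem, the trivial zeros of $\zeta(w_1-s)\zeta(w_j+s)$ cancel the poles at $s=w_1-2n$ unless $0\le n\le m+1$. The remaining ones give the first sum in \eqref{explicit}. The simple poles of $Z_\w$ at $\pm(1-w_n)$ have residues $\pm P_n$ and give the second sum.
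\end{proof}

Near the positive real axis, $E_\w$ is in effect a Laplace transform of $Z_\w$; for $\w=(1/2)$ this is classical \cite[\S7.15]{titch}. Fix $y_0>1+\max_j|\Im w_j|$, and put
\begin{equation*}
\cL_\w(\tau):=\int_{y_0}^\infty Z_\w(iy)\,\tau^{iy}\,dy.
\end{equation*}

\begin{lemma}\label{laplace}
We have
\begin{equation*}
\cL_\w(\tau)=2\pi ie^{-\pi iw_1/2}E_\w(\tau)+R_1(\tau)=-2\pi ie^{\pi iw_1/2}E_\w(-1/\tau)+R_2(\tau),
\end{equation*}
where $R_1$ and $R_2$ are holomorphic on $\C\setminus(-\infty,0]$. In the right half-plane, $R_1$ is bounded for $|\tau|\ge1/2$ and $R_2$ is bounded for $|\tau|\le2$.
\end{lemma}
\begin{proof}
Move the parts $|\Im s|\ge y_0$ of the contour in \eqref{defE} to the imaginary axis. No pole is crossed. We have
\begin{equation*}
\frac{x^{\mp s}}{2\sin\frac\pi2(w_1-s)}=\frac{\mp ie^{\pm\pi iw_1/2}}{1-e^{\pm\pi i(w_1-s)}}\,\tau^{\mp s}.
\end{equation*}
For $y\ge y_0$, the factor $(1-e^{\pm\pi i(w_1-s)})^{-1}$ is $1+O(e^{-\pi y})$ at $s=\mp iy$, and $O(e^{-\pi y})$ at $s=\pm iy$. The term $1$ produces $\cL_\w$. The rest converges for $|\arg\tau|<\pi$, and satisfies the stated bounds because $\Re s\ge0$ on the contour.
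\end{proof}

\begin{proof}[Proof of Theorem \ref{T3} and Corollary \ref{C}, assuming Theorem \ref{T2}]
Relation \eqref{rel1} is \eqref{master} with $j=1$. The tuple $\w-m-1$ is a permutation of $1-(\w+m)$, so \eqref{fe} gives
\begin{equation*}
\frac{Z_{\w-m-1}(s)}{Z_{\w+m}(s)}=\prod_{j=1}^k\frac{(-1)^{m+1}}{(2\pi)^{2m+1}}(1-w_j-m+s)_{2m+1}\cot\tfrac\pi2(w_j+m-s).
\end{equation*}
At $s=-iy$ each cotangent is $-i+O(e^{-\pi y})$, and $D\tau^{-s}=-s\tau^{-s}$. Hence Lemma \ref{laplace} gives \eqref{rel2}.

If $F\equiv0$ and $g\tau_0>0$, then $F\circ g\in K$. So \eqref{rel1} and \eqref{rel2} express every derivative of every $S_m\circ g$ as a $K$-linear combination of $1$ and the functions \eqref{free}. By Theorem \ref{T2}, any relation becomes trivial after this substitution. This proves Theorem \ref{T3}.

For $m<0$ and $g\tau_0>0$, \eqref{rel2} is a linear differential equation for $S_{-m-1}\circ g$ over the field generated by $K$ and $S_m\circ g$. Hence, for each $m\in\Z$, the functions $S_m\circ g$ with $g\tau_0>0$ are differentially independent over $K$. With \eqref{rel1}, this gives (i) and the first claim of (ii). The second follows since quasimodular forms and their integrals satisfy algebraic differential equations. Finally, if $S$ could be continued across a real point, it would lie in $K$ for some $\tau_0$. This proves (iii).
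\end{proof}

\section{Reduction of Theorem \ref{T2} to a horocycle}\label{reduction}
We show that the values of the derivatives along a horocycle lie on no hypersurface. Voronin proved the differential independence of $\zeta(s)$ by an argument of this type \cite[Chapter VII]{kv}. The use of one large prime in Section \ref{caseB} is in the spirit of Ostrowski \cite{ostrowski}.

Suppose that Theorem \ref{T2} is false. A relation then holds in a small half-disc about $\tau_0$, and by Lemma \ref{laplace} we may replace $E$ by $\cL$ in it. Substitute for $\tau$ an element of $G$ which sends $\infty$ to a rational point near $\tau_0$, and then a suitable dilation $\tau\mapsto\tau/n$. We obtain an integer $m_1$ and a finite set $\mathcal G$ of distinct maps
\begin{equation}\label{gform}
g\tau=\lambda_g\frac{\tau-\rho_g}{\tau-\rho'_g},\qquad\lambda_g\in\Q_{>0},\quad\rho_g,\rho'_g\in\Z,\quad h_g:=\rho_g-\rho'_g>0,
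\end{equation}
such that the functions $F_{m,g}=\cL_{\w+m}\circ g$, $0\le m\le m_1$, $g\in\mathcal G$, are differentially dependent over the field of germs meromorphic at $\infty$. We often omit the subscript $g$.

Fix an integer $L$, large in terms of $\w$ and $m_1$. Adjoining primitives does not change the differential transcendence degree, so the $F^{(L)}_{m,g}$ are differentially dependent too. Thus there is a polynomial relation among the $F^{(\ell)}_{m,g}$ with $L\le\ell\le L'$. Let $I$ be the set of these triples $(m,g,\ell)$.

Since $\cL_\w$ is symmetric in the $w_j$, we may assume that $\Re w_1\le\Re w_2\le\cdots$. There are two cases.
\begin{itemize}
\item[(A)] $\Re w_1=\Re w_2$. Put $w=\Re w_1$, so that $w\ge1$.
\item[(B)] $\Re w_1<\Re w_2$. Put $w=w_1$.
\end{itemize}
In both cases we write $u=w+m$. For large $t\in\mathbb N$, define $J(t)\in\C^I$ by
\begin{equation*}
J_{m,g,\ell}(t)=C_{m,g,\ell}\,t^{2u-2}F^{(\ell)}_{m,g}(t+i),
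\end{equation*}
with non-zero constants $C_{m,g,\ell}$ to be chosen later. In the relation at $\tau=t+i$, each monomial in $J(t)$ that occurs has a coefficient $Ct^e(t^{-2i\Im w})^n(1+O(1/t))$, where $C\ne0$, $e$ is real and $n$ is the degree. Keeping the monomials with the largest $e$, we get a non-zero polynomial $Q$ over $\C$ such that
\begin{equation}\label{small}
|Q(J(t))|\ll\big(t^{-\delta}+|t^{2i\Im w}-1|\big)\big(1+|J(t)|\big)^A.
\end{equation}
We will contradict \eqref{small}. From now on, implied constants may depend on all the data fixed so far.

We need some local factors. For a tuple $\bv=(v_j)$ with positive real parts, define $c_{\bv,p}(\nu)$ on $\Z$ by the expansion on $|X|=1$
\begin{equation}\label{gen}
\sum_{\nu\in\Z}c_{\bv,p}(\nu)X^\nu=\prod_j\sum_{\nu\in\Z}p^{-|\nu|v_j}X^\nu=\prod_j\frac{1-p^{-2v_j}}{(1-p^{-v_j}X)(1-p^{-v_j}X^{-1})}.
\end{equation}
If all $\Re v_j\ge1$, put $c_\bv(\xi)=\prod_pc_{\bv,p}(\ord_p\xi)$ for $\xi\in\Q_{>0}$. Then $c_\bv(\xi)\prod_j\zeta(2v_j)$ is the coefficient of $\xi^{\pm s}$ in the formal product of the Dirichlet series in $Z_\bv(s)$. Given also an exponent $v$, put
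\begin{equation*}
B_{g,p}(x)=c_{\bv,p}(\ord_pgx)\bigg(\frac{\max(1,|x|_p)^2}{|x-\rho_g|_p\,|x-\rho'_g|_p}\bigg)^{v}\qquad(x\in\Q_p\setminus\{\rho_g,\rho'_g\}).
\end{equation*}
This function is locally constant. In case (A) we use $(\bv,v)=(\w+m,u)$. In case (B) we use $\bv=(v,w_2+m,\dots,w_k+m)$, where $v\in\{u,1-u\}$ and $\Re v\ge1/2$. In both cases, $c_{\bv,p}(0)=1+O(p^{-3/2})$.

Let $\mathcal R$ be the set of all the $\rho_g$ and $\rho'_g$. Choose a finite set $\cP_0$ of primes such that, for $p\notin\cP_0$, we have $p>4|I|$, all $c_{\bv,p}(0)\ne0$, all $\lambda_g$ are $p$-adic units, and the elements of $\mathcal R$ are distinct modulo $p$. For such $p$,
\begin{equation}\label{Bgood}
B_{g,p}(x)=p^{v\nu}c_{\bv,p}(\nu),\qquad\nu=\max\big(0,\ord_p(x-\rho_g),\ord_p(x-\rho'_g)\big).
\end{equation}
Let $\cP$ consist of $\cP_0$ and two further primes $p_1,p_2$.

\begin{lemma}\label{indep}
Fix $(\bv,v)$ as above, and $\mu$ with $\Re\mu>0$. The continuous functions
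\begin{equation*}
(i-x_\infty-\varrho)^{-\ell-\mu}\prod_{p\in\cP}B_{g,p}(x_p+\varrho)\qquad\big(g\in\mathcal G,\ \varrho\in\{\rho_g,\rho'_g\},\ \ell\ge0\big)
\end{equation*}
on $\mathbb R\times\prod_{p\in\cP}(\Q_p\setminus\Z)$ are linearly independent.
\end{lemma}
\begin{proof}
The functions $(i-x_\infty-\varrho)^{-\ell-\mu}$ are linearly independent, as their singularities at the points $i-\varrho$ show. It therefore suffices to show that an identity $\sum_g\gamma_g\prod_{p\in\cP}B_{g,p}(x_p)=0$ is trivial. By local constancy, it holds whenever all $x_p\notin\mathcal R$.

The sequence $p^{v\nu}c_{\bv,p}(\nu)$, $\nu\ge0$, is not constant. Otherwise the rational function \eqref{gen} would vanish identically or have a simple zero at $X=0$, whereas it has a zero of order $k\ge2$ there.

Fix $g_0\in\mathcal G$, with integers $\rho,\rho'$. Subtract the identity at $x_{p_1}=1/p_1$ from that at $x_{p_1}=\rho+p_1^\nu$, for a suitable $\nu\ge1$. By \eqref{Bgood}, this removes the $g$ with $\rho\notin\{\rho_g,\rho'_g\}$, and gives the others a common non-zero factor. Do the same with $p_2$ and $\rho'$. Only the $g$ with $(\rho_g,\rho'_g)=(\rho,\rho')$ remain. Since $\ord_p((x-\rho)/(x-\rho'))$ takes every integer value,
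\begin{equation*}
\sum_g\gamma_g\prod_{p\in\cP_0}c_{\bv,p}(\nu_p+\ord_p\lambda_g)=0\qquad\text{for all }(\nu_p)\in\Z^{\cP_0}.
\end{equation*}
By \eqref{gen}, the Laurent polynomial $\sum_g\gamma_g\prod_pX_p^{-\ord_p\lambda_g}$ vanishes. The remaining $\lambda_g$ are distinct, so $\gamma_{g_0}=0$.
\end{proof}

\section{The first case: $\Re w_1=\Re w_2$}\label{caseA}
Here the coefficients behave like $d(n)$. We make finitely many of them very large, so that they dominate $J(t)$.

Let $k_0\ge2$ be the number of $j$ with $\Re w_j=w$. Put
\begin{equation*}
\tilde d(n)=\sum_{n_1\cdots n_k=n}\ \prod_jn_j^{w-\Re w_j},\qquad\chi(y)=\sum_{j\le k_0}y^{-i\Im w_j}.
\end{equation*}
Then $\tilde d(a)\le\tilde d(ab)\le\tilde d(a)\tilde d(b)$ and $\tilde d(n)\le d(n)^k$. Also,
\begin{equation}\label{atp}
\tilde d(p)=k_0+O(p^{-\delta}),\qquad\frac{p^uc_{\w+m,p}(1)}{c_{\w+m,p}(0)}=\chi(p)+O(p^{-\delta}).
\end{equation}
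Let $X\to\infty$ and $X\le t\le2X$. For rational $s>-t$, write $\Delta(s)=\tilde d(\num(t+s))$.

\begin{lemma}\label{pf}
For suitable constants $C_{m,g,\ell}$,
\begin{equation*}
J_{m,g,\ell}(t)=\sum_{r\in\Q,\ |r|\le t/2,\ \|r\|\le X^A}\frac{a_{m,g}(r)}{(i-r)^{\ell+1}}+O(\log^AX),
\end{equation*}
where $a_{m,g}(r)\ll(\den r)^{-2}\Delta(r-\rho)\Delta(r-\rho')$. For fixed $r$,
\begin{equation*}
a_{m,g}(r)=(\den r)^{-2u}\prod_pB_{g,p}(t+r)+o(1).
\end{equation*}
\end{lemma}
\begin{proof}
Truncate each zeta factor of $Z_{\w+m}(s)$ at $N=X^3$, and write the result as $\prod_j\zeta(2w_j+2m)\sum_\xi c^N(\xi)\xi^{-s}$. Then $\sum_\xi|c^N(\xi)|\ll\log^{2k}X$. By \eqref{afe}, the truncation error at $s=iy$ is $O(N^{1-u}y^{-1}\log^{2k}X)$ for $y_0\le y\le N$. For $|\tau-t-i|\le1/2$ we have $\arg g\tau\asymp X^{-2}$, so the range $y>N$ is negligible. Hence, in this disc,
\begin{equation*}
\frac{F_{m,g}(\tau)}{\prod_j\zeta(2w_j+2m)}=\sum_\xi c^N(\xi)\bigg(\frac i{\log(g\tau/\xi)}-\int_0^{y_0}(g\tau/\xi)^{iy}dy\bigg)+O(X^{2-2u}\log^AX).
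\end{equation*}
By Cauchy's estimate, the derivatives of the error at $t+i$ satisfy the same bound.

Write $\xi=g(t+r)$ with $r\in\Q\cup\{\infty\}$. Then
\begin{equation*}
\frac{g\tau}\xi-1=\frac{h(\tau-t-r)}{(\tau-\rho')(t+r-\rho)}.
\end{equation*}
If $|r|>t/2$, the bracket above is therefore holomorphic and $O(X)$ for $|\tau-t|\le t/4$. If $|r|\le t/2$, the same holds after we subtract its principal part
\begin{equation*}
\frac{i(t+r-\rho)(t+r-\rho')}{h(\tau-t-r)},
\end{equation*}
by the maximum principle on $|\tau-t|\le3t/4$. These holomorphic parts contribute $O(X^{1-\ell}\log^{2k}X)$ to the $\ell$th derivative, which is acceptable as $\ell\ge L$. This gives the expansion, with
\begin{equation*}
a_{m,g}(r)=t^{2u-2}(t+r-\rho)(t+r-\rho')\,c^N(g(t+r)).
\end{equation*}

Let $g(t+r)=a/b$ in lowest terms. The greatest common divisor of $\num(t+r-\rho)$ and $\num(t+r-\rho')$ divides $h$, so $a$ and $b$ are these numerators times rationals of bounded height. Now $c^N(a/b)$ vanishes unless $a,b\le N^k$. It is a sum over $e\ge1$ of products of coefficients at $ae$ and $be$, and the $e$th term is $\ll(ab)^{-u}\tilde d(a)\tilde d(b)\tilde d(e)^2e^{-2}$. This gives the upper bound. For fixed $r$, the truncation affects only $e\gg X^2$, so $c^N$ may be replaced by $c_{\w+m}$ at a cost $o(1)$ in $a_{m,g}(r)$. Finally, the product formula gives
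\begin{equation*}
\prod_pB_{g,p}(t+r)=c_{\w+m}(g(t+r))\,(\den r)^{2u}\big((t+r-\rho)(t+r-\rho')\big)^u,
\end{equation*}
and this is $O(X^{1/2})$. The last claim follows.
\end{proof}

\subsection{Choice of the dominant terms}
For $s\in\Q\setminus\Z$ and $h\in\mathbb N$, let $V(s,h)\in\C^I$ have $(m,g,\ell)$-coordinate
\begin{equation*}
(\den s)^{-2u}(i-s-\rho_g)^{-\ell-1}\prod_{p\in\cP}B_{g,p}(s+\rho_g)\prod_{p\notin\cP}c_{\w+m,p}(0)
\end{equation*}
if $h_g=h$, and $0$ otherwise. These vectors span $\C^I$, even if $\den s$ is required to exceed a given bound. Suppose instead that a non-zero linear form kills them. Choose $h$ such that some coordinate with $h_g=h$ occurs in the form. By weak approximation, let $s$ tend to any point of $(\mathbb R\setminus\Q)\times\prod_{p\in\cP}(\Q_p\setminus\Z)$. Then $\den s\to\infty$, the least $m$ that occurs dominates, and in the limit we contradict Lemma \ref{indep}.

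Hence there is a basis $V(s_\nu,h_\nu)$, $1\le\nu\le|I|$, with the $s_\nu$ distinct modulo $\Z$. Let $\Sigma$ be the set of the $2|I|$ numbers $s_\nu$ and $s_\nu+h_\nu$. Fix $e_\nu\in(1,3/2)$, linearly independent over $\Q$. Let $W$ be a power of $\prod_{p\in\cP}p$, so high that adding a multiple of $W$ changes neither $B_{g,p}(s_\nu+\rho_g)$ nor $\ord_ps$, for $p\in\cP$ and $s\in\Sigma$.

Put $T=(\log X)^{1/4}$. To each of $s_\nu$ and $s_\nu+h_\nu$, assign $\lfloor e_\nu T\rfloor$ primes $p\in[e^{T^2},e^{2T^2}]$ with $\chi(p)=k_0+o(1)$, all distinct. This is possible by \eqref{bohr}. Let $M=X^{o(1)}$ be the product of their squares. Fix a class $t_0$ modulo $M$ in which $\ord_p(t+s)=1$ whenever $p$ is assigned to $s$.

\begin{lemma}\label{choice}
There is a fixed $\vartheta>0$ such that, for large $X$, some $t\in[X,2X]$ with $W\mid t$ and $t\equiv t_0\pmod M$ has the following properties.

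\textup{(a)} If $s\in\Sigma$, $p\nmid WM$ and $p\mid\num(t+s)$, then $p>X^\vartheta$, $\ord_p(t+s)=1$ and $|\chi(p)|\ge e^{-\sqrt T}$.

\textup{(b)} We have $\mathcal T(t):=\sum\|s\|^{-2}\Delta(s)^2=e^{o(T)}$, where the sum is over rational $s\notin\Sigma$ with $s>-t$ and $\|s\|\le X^{A+1}$, and $A$ is as in Lemma \ref{pf}.
\end{lemma}
\begin{proof}
By the fundamental lemma, $\gg(X/M)(\log X)^{-2|I|}$ integers $t$ in the progression satisfy the first condition in (a). We show that a negligible proportion of them fail the other conditions. The second fails for $O(X^{1-\vartheta}/M+X^{1/2})$ values of $t$.

Let $\mathcal B=\{y>0:|\chi(y)|<e^{-\sqrt T}\}$ and $\varepsilon=e^{-\sqrt T/k}$. Then $\mathcal B\cap[Y,4Y]$ is covered by $O(1)$ intervals of total length $O(\varepsilon Y)$. To see this, note that each derivative of $\chi(e^y)$ is bounded, while by a Vandermonde determinant those of order less than $k$ are never all small. So the range of $y$ splits into $O(1)$ intervals, on each of which the real or imaginary part of one such derivative is bounded away from zero. The usual sublevel estimate then applies.

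It follows that the primes of $\mathcal B$ in $(X^\vartheta,X^{1/2}]$ spoil
\begin{equation}\label{spoil}
\ll(X/M)(\varepsilon+X^{-\vartheta})\log X+X^{1/2}
\end{equation}
values of $t$. For $p>X^{1/2}$, write $\num(t+s)=M_sbp$. Here $M_s$ is the part composed of primes dividing $WM$, which does not depend on $t$, and $b\ll X^{1/2}$ is prime to $WM$. For each $b$, the condition $p\in\mathcal B$ puts $t$ in one class modulo $WMb$ and in $O(1)$ intervals of total length $O(\varepsilon X)$. Summing over $b$ gives \eqref{spoil} again. This is negligible, since $\varepsilon$ is smaller than every power of $1/\log X$.

For (b), it suffices to show that $\mathcal T(t)$ has mean $(\log X)^{O(1)}$ over $t\in[X,2X]$, $t\equiv t_0\pmod M$. Let $s=q/n\notin\Sigma$ and $G_s=\gcd(nt_0+q,M)$. The proportion of these $t$ with $e\mid nt+q$ is $\ll\gcd(e,G_s)/e$ for $e\le\sqrt X$. By \eqref{land}, the mean of $\Delta(s)^2$ is therefore
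\begin{equation*}
\ll\sum_{e\le\sqrt X}d(e)^{O(1)}\frac{\gcd(e,G_s)}e\ll(d(G_s)\log X)^{O(1)}.
\end{equation*}
If a prime assigned to $s'\in\Sigma$ divides $G_s$, it divides $\num(s-s')\ne0$. Hence $d(G_s)\le\prod_{s'\in\Sigma}d(\num(s-s'))^2$. As $\|s\|\asymp\|s-s'\|$, the mean of $\mathcal T(t)$ is
\begin{equation*}
\ll(\log X)^{O(1)}\sum_{1\le q,n\le X^{O(1)}}\frac{d(q)^{O(1)}}{q^2+n^2}\ll(\log X)^{O(1)}.\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in case \textup{(A)}]
Take $t$ as in Lemma \ref{choice}. Let $\Theta_\nu$ be the product of $\chi(p)$ over the primes $p\notin\cP$ dividing $\num(t+s_\nu)\num(t+s_\nu+h_\nu)$. By (a), all but $O(1)$ of these are assigned primes. Hence
\begin{equation*}
|\Theta_\nu|=k_0^{(2e_\nu+o(1))T},\qquad\Delta(s)\ll k_0^{3T/2}\quad(s\in\Sigma).
\end{equation*}
Apply Lemma \ref{pf}. The terms in which $r-\rho_g$ and $r-\rho'_g$ are not both in $\Sigma$ contribute $O(\mathcal T+k_0^{3T/2}\mathcal T^{1/2})$. Both are in $\Sigma$ exactly when $r=s_\nu+\rho_g$ and $h_g=h_\nu$ for some $\nu$. We evaluate these terms by \eqref{Bgood} and \eqref{atp}; the errors in \eqref{atp} contribute $e^{O(T)-\delta T^2}$. Thus
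\begin{equation*}
J(t)=\sum_\nu\Theta_\nu V(s_\nu,h_\nu)+O\big(k_0^{(3/2+o(1))T}\big).
\end{equation*}
In the fixed basis $V(s_\nu,h_\nu)$, the coordinates of $J(t)$ therefore have moduli $k_0^{(2e_\nu+o(1))T}$. Distinct monomials in them grow at distinct exponential rates, so $|Q(J(t))|\gg1$. But \eqref{small} gives $|Q(J(t))|\ll X^{-\delta}e^{O(T)}=o(1)$, a contradiction.
\end{proof}

\section{The second case: $\Re w_1<\Re w_2$}\label{caseB}
Here $J(t)$ gives rise to a function on $\widehat\Z=\prod_p\Z_p$, which we perturb at one large prime.

Put $\w'=(w_2,\dots,w_k)$ and $\beta=\Re w_2$. The hypothesis gives $\beta+m>\max(1,\Re u,1-\Re u)$. Fix $\delta>0$ so small that
\begin{equation*}
\kappa:=\beta+m-3\delta>\max(1+\delta,\Re u,1-\Re u)\qquad(0\le m\le m_1).
\end{equation*}
Write $c(\xi)=c_{\w'+m}(\xi)$. Then $c(a/b)\ll(ab)^{-\kappa-2\delta}$ for coprime $a,b$, and by absolute convergence
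\begin{equation}\label{decomp}
\cL_{\w+m}(\tau)=\prod_{j\ge2}\zeta(2w_j+2m)\sum_{\xi\in\Q_{>0}}c(\xi)\,\cL_{(u)}(\xi\tau).
\end{equation}

\subsection{An Eisenstein series}
For a lattice $\Lambda\subset\C$ of covolume $V$, put $H(\Lambda)=\max_{0\ne\omega\in\Lambda}V/|\omega|^2$, so that $H(\Lambda)\ge\sqrt3/2$. For $\Re u>1$, put
\begin{equation*}
\cE_{u,\ell}(\Lambda)=V^u\sum_{\omega\in\Lambda,\ \Im\omega>0}(\Im\omega)^{\ell+1-2u}\omega^{-\ell-1}.
\end{equation*}
Let $\Psi_u(H)=H^{\max(\Re u,1-\Re u)}$, multiplied by $\log3H$ if $u=1/2$. The next lemma is the usual computation of a constant term.

\begin{lemma}\label{eis}
Let $u_0\ge2$, and let $\ell$ be large in terms of $u_0$. Then $\cE_{u,\ell}(\Lambda)$ continues holomorphically to $|u|<u_0$. It is continuous in $\Lambda$ and invariant under positive dilations, and
\begin{equation}\label{lip}
f_u^{(\ell)}(\tau)=\frac{(-1)^{\ell+1}\ell!}{2\pi i}(\Im\tau)^{u-1-\ell}\cE_{u,\ell}(\Z\tau+\Z).
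\end{equation}
Let $\omega$ be a shortest vector of $\Lambda$. If $\omega$ is real, then $\cE_{u,\ell}(\Lambda)=O(1)$. Otherwise, with $U=V/(\Im\omega)^2$ and $\eta=\omega/\Im\omega$,
\begin{equation}\label{cusp}
\cE_{u,\ell}(\Lambda)=\zeta(2u)U^u\eta^{-\ell-1}+\gamma_\ell(u)U^{1-u}\eta^{2u-2-\ell}+O(1),
\end{equation}
where $\gamma_\ell(u)=(-2\pi i)^{2u-1}\Gamma(\ell+2-2u)\zeta(2-2u)/\ell!$. For $u=1/2$, the main terms are replaced by their limit $U^{1/2}\eta^{-\ell-1}(\log(U/\eta)+C_\ell)$. In all cases, $\cE_{u,\ell}(\Lambda)\ll\Psi_u(H(\Lambda))$.
\end{lemma}
\begin{proof}
Let $\phi$ be the summand, extended by zero to the lower half-plane. It is homogeneous of degree $-2u$. For large $\ell$, it is $n_0$ times continuously differentiable away from $0$, where $n_0>2u_0+3$. Let $\omega$ be any primitive vector, and dilate so that $\omega=e^{i\theta}$ with $0\le\theta<\pi$. Then $\Lambda=\omega(\Z+\Z(b+iV))$ with $b$ real.

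Let $\Re u>1$. The multiples of $\omega$ contribute $V^u\zeta(2u)\phi(\omega)$, the first term of \eqref{cusp}. By Poisson summation, the other vectors contribute
\begin{equation*}
V^u\sum_\pm\sum_{n\ge1}(nV)^{1-2u}\sum_{\nu\in\Z}e^{\pm2\pi i\nu nb}\widehat\phi_\pm(\nu nV),
\end{equation*}
where $\widehat\phi_\pm$ is the Fourier transform of $y\mapsto\phi(\omega(y\pm i))$. Integrating by parts $n_0$ times continues $\widehat\phi_\pm(y)$, $y\ne0$, to $|u|<u_0$, and shows that it is $O(|y|^{-n_0})$. So the terms with $\nu\ne0$ sum to a function which is holomorphic in $u$, continuous in $\Lambda$, and $O(1)$ for $V\ge\sqrt3/2$.

If $\theta=0$, then $\phi(\omega)=\widehat\phi_\pm(0)=0$. Otherwise we integrate over the imaginary part of the argument, and get beta integrals:
\begin{align*}
\widehat\phi_+(0)+\widehat\phi_-(0)&=(\sin\theta)^{2u-2}\sum_\pm\int_0^\infty\frac{y^{\ell+1-2u}\,dy}{(y\eta\mp1)^{\ell+1}}\\
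&=(\sin\theta)^{2u-2}(1-e^{-2\pi iu})\frac{\Gamma(\ell+2-2u)\Gamma(2u-1)}{\ell!}\,\eta^{2u-2-\ell}.
\end{align*}
Multiplying by $V^{1-u}\zeta(2u-1)$ and using \eqref{fe} gives the second term of \eqref{cusp}. The poles of the two terms at $u=1/2$ cancel. The final bound follows since $U=H|\eta|^2$ and $|\eta|\ge1$ for a shortest vector. Identity \eqref{lip} is the Lipschitz summation formula for $\Re u>1$, and persists by analytic continuation.
\end{proof}

\subsection{The limit function}
Let $g$ be any map of the form \eqref{gform}, with $\lambda=a/b$ in lowest terms. For $t\in\widehat\Z$, put
\begin{equation*}
\Lambda_g(t)=\big\{ni-q:\ n,q\in\Z,\ \ ah\mid n(t-\rho')+q,\ \ bh\mid n(t-\rho)+q\big\}.
\end{equation*}
This lattice depends only on $t$ modulo $abh$. For $t\in\Z$ and $\tau=t+i$, it equals
\begin{equation}\label{latt}
\Z a(\tau-\rho)+\Z b(\tau-\rho')=b(\tau-\rho')(\Z g\tau+\Z),
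\end{equation}
so its covolume is $abh$. Call it \emph{regular} if both $n(t-\rho')+q$ and $n(t-\rho)+q$ are non-zero for some shortest vector $ni-q$. Define
\begin{align*}
Y_{m,g,\ell}(t)&=\sum_{\xi\in\Q_{>0}}c(\xi)\,\cE_{u,\ell}(\Lambda_{\xi g}(t)),\\
\cM(t)&=\sum_{n,q\in\Z,\ nt+q\ne0}(n^2+q^2)^{-1-\delta}\sigma_{-\delta}(nt+q)^2,
\end{align*}
where $\sigma_{-\delta}$ is extended to $\widehat\Z$ as a sum over divisors in $\mathbb N$. Let $Y^B$ be the part of $Y$ in which $\xi\lambda_g=a/b$ has $ab\le B$. It is periodic in $t$. Summing over the possible shortest vectors, and using $2xy\le x^2+y^2$, we get
\begin{equation}\label{tail}
\sum_{\substack{ab>B\\ \Lambda_{\xi g}(t)\text{ regular}}}|c(\xi)|\,H(\Lambda_{\xi g}(t))^\kappa+\sum_{ab>B}|c(\xi)|\ll B^{-\delta}\cM(t).
\end{equation}

The function $\cM$ is integrable on $\widehat\Z$, and has bounded mean over the integers in $[X,X+\sqrt X]$. Indeed, removing $\gcd(n,q)$ costs a factor $d(\gcd(n,q))^2$. For coprime $n,q$, the condition $e\mid nt+q$ defines at most one class modulo $e$, and $\sum_{a,b}(ab)^{-\delta}/\operatorname{lcm}(a,b)$ converges. This settles the integral, and the divisors up to $X^{1/4}$ in the mean. The larger divisors contribute $\le X^{-\delta/4}d(|nt+q|)\ll(|n|+|q|)^{\delta/4}$ to $\sigma_{-\delta}(nt+q)$.

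For almost all $t\in\widehat\Z$, we have $\cM(t)<\infty$ and $t_p\notin\Q$ for all $p$. Then every lattice $\Lambda_{\xi g}(t)$ is regular, and $Y(t)$ converges absolutely by \eqref{tail}.

\begin{lemma}\label{ae}
For suitable constants $C_{m,g,\ell}$, we have $Q(Y(t))=0$ for almost all $t\in\widehat\Z$.
\end{lemma}
\begin{proof}
Let $t\in\mathbb N$ be large and $\tau=t+i$. Let $g$ be as in \eqref{gform}, with $\rho,\rho'\in\mathcal R$ and $\lambda$ arbitrary. We estimate $t^{2u-2}(\cL_{(u)}\circ g)^{(\ell)}(\tau)$.

Suppose first that $\lambda\ge1$. By Lemma \ref{laplace} and \eqref{lambert},
\begin{equation*}
\cL_{(u)}(g\tau)=2\pi(g\tau)^{1-u}f_u(g\tau)+R_1(g\tau).
\end{equation*}
The $\ell$th derivative of the last term is $O(t^{-\ell})$, by Cauchy's estimate. That of the first is $\sum_{n\le\ell}\Pi_nf_u^{(n)}(g\tau)$, where, with $y=\Im g\tau\sim\lambda ht^{-2}$,
\begin{equation*}
\Pi_n\ll\lambda^{1-\Re u}y^nt^{n-\ell},\qquad\Pi_\ell\sim2\pi\lambda^{1-u}y^\ell.
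\end{equation*}
The series for $f_u$ gives $f_u^{(n)}(g\tau)\ll y^{-n-A}$ for all $y>0$, with $A\ge1-\Re u$ depending only on $u$. So the terms with $n\le\ell/2$ are $O(t^{2A-\ell/2})$, which is negligible as $\ell\ge L$. For the other terms we use \eqref{lip}. If $\Lambda_g(t)$ is not regular, then by \eqref{latt} either $1$ or $g\tau$ is a shortest vector of $\Z g\tau+\Z$. In the second case $H\ll1$, because $|g\tau|\ge1/2$. Hence Lemma \ref{eis} gives
\begin{equation*}
t^{2u-2}(\cL_{(u)}\circ g)^{(\ell)}(\tau)\ll\begin{cases}H(\Lambda_g(t))^\kappa&\text{if $\Lambda_g(t)$ is regular},\\1&\text{otherwise},\end{cases}
\end{equation*}
uniformly in $\lambda\ge1$. For $\lambda<1$, the same bound follows from the second formula of Lemma \ref{laplace}, with $-1/g\tau$ in place of $g\tau$.

For any fixed $\lambda>0$, the first computation shows that the left side equals
\begin{equation*}
i(-1)^\ell\ell!\,h^{u-1}\cE_{u,\ell}(\Lambda_g(t))+o(1).
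\end{equation*}
Here we used \eqref{latt}, the continuity of $\cE_{u,\ell}$, and $\arg(\tau-\rho')\to0$. The constant factor does not depend on $\lambda$. By \eqref{decomp} and \eqref{tail}, we can therefore choose the $C_{m,g,\ell}$ so that
\begin{equation*}
J(t)=Y^B(t)+O(B^{-\delta}\cM(t))+o_B(1)\qquad(t\to\infty).
\end{equation*}

Let $X\to\infty$ with $X^{2i\Im w}=1$. A proportion $1-O(1/A_0)$ of the integers $t\in[X,X+\sqrt X]$ have $\cM(t)\le A_0$, and so $J(t)\ll A_0$. For these $t$ and large $X$, \eqref{small} gives $Q(Y^B(t))\ll_{A_0}B^{-\delta}$. By periodicity, this bound holds on a subset of $\widehat\Z$ of measure $1-O(1/A_0)$. Thus $Q(Y^B)\to0$ in measure, while $Y^B\to Y$ almost everywhere.
\end{proof}

\subsection{Perturbation at one prime}
Replace $Q$ by a non-zero polynomial of least degree such that $Q(Y(t))=0$ almost everywhere. It is not constant. Let $m_0$ be the least $m$ whose variables occur in $Q$. We will prove that
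\begin{equation}\label{goal}
(\partial_{m_0,g,\ell}Q)(Y(t))=0\qquad\text{for all $g,\ell$ and almost all $t$},
\end{equation}
which contradicts the minimality of the degree.

Consider the set of $t$ with $Q(Y(t))=0$, $\cM(t)<\infty$ and all $t_p\notin\Q$. Intersect its translates by the countable group $\bigoplus_p\Z\subset\prod_p\Z_p$. The result has full measure, and we take $t$ in it.

For $r\in\Q$, let $n(i-r)$ with $n>0$ be primitive in $\Lambda_g(t)$, and put $U_g(r)=abh/n^2$. Then $U_g(r)\le|i-r|^2H(\Lambda_g(t))$. With $x_p=t_p+r$, we have
\begin{equation*}
\ord_pn=\max\Big(\ord_p\frac{ah}{x_p-\rho'},\,\ord_p\frac{bh}{x_p-\rho}\Big),\qquad
U_g(r)=\frac1h\prod_p\frac{p^{-|\ord_pgx_p|}}{|x_p-\rho|_p|x_p-\rho'|_p}.
\end{equation*}
Let $v\in\{u,1-u\}$ with $\Re v\ge1/2$. The following series converges absolutely by \eqref{tail}, and factors by \eqref{gen}:
\begin{equation}\label{euler}
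\sum_\xi c(\xi)U_{\xi g}(r)^v=h^{-v}(\den r)^{-2v}\prod_pB_{g,p}(t_p+r).
\end{equation}
For $s\in\Q$, put
\begin{equation*}
W^\pm_{m,g,\ell}(s)=\sum_{r\in\{s+\rho,\,s+\rho'\}}(i-r)^{-\ell-\mu}\sum_\xi c(\xi)U_{\xi g}(r)^v,
\end{equation*}
where $(v,\mu)=(u,1)$ for the sign $+$ and $(v,\mu)=(1-u,2-2u)$ for the sign $-$. If $\Re v<1/2$, set $W^\pm=0$ instead.

\begin{lemma}\label{tangent}
Let $u_*=w+m_0$. Let $\mathcal N=\{m_0\}$ if $\Re u_*<1/2$ or $u_*=1/2$, and $\mathcal N=\{m_0,\dots,m_1\}$ otherwise. Take the sign $-$ if $\Re u_*<1/2$, and $+$ otherwise. There are non-zero constants $\gamma_{m,\ell}$ such that, for all $s\in\Q$,
\begin{equation*}
\sum_{m\in\mathcal N}\sum_{g,\ell}\gamma_{m,\ell}\,(\partial_{m,g,\ell}Q)(Y(t))\,W^\pm_{m,g,\ell}(s)=0.
\end{equation*}
\end{lemma}
\begin{proof}
Fix a small real $y$. By \eqref{bohr}, let $p\to\infty$ through primes with $p^{-i\Im w_j}\to e^{-iy\Im w_j}$ for all $j$. Then
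\begin{equation*}
p^{\beta+m}\frac{c_{\w'+m,p}(\pm1)}{c_{\w'+m,p}(0)}\longrightarrow\chi_y:=\sum_{\Re w_j=\beta}e^{-iy\Im w_j}\ne0.
\end{equation*}
Add integers to the coordinate $t_p$ to obtain $t'$ and $t''$ with $t'_p\equiv-s$ and $t''_p\equiv\lfloor\sqrt p\rfloor\pmod p$. In the sums $Y(t)$, $Y(t')$, $Y(t'')$, write the index as $p^\nu\xi$ with $\ord_p\xi=0$. The lattice with this index is a sublattice of index $p^{|\nu|}$ in $\Lambda_{\xi g}(t)$. So the terms with $\nu=0$ agree in the three sums, and in general the value of $\cE_{u,\ell}$ is
\begin{equation}\label{dom}
\ll\Psi_u(p^{|\nu|})\,H(\Lambda_{\xi g}(t))^\kappa.
\end{equation}
Put $\varepsilon_m=p^{-\beta-m}\Psi_u(p)$, which tends to $0$. Since $c_{\w'+m,p}(\nu)\ll(1+|\nu|)^kp^{-|\nu|(\beta+m)}$, \eqref{tail} shows that the terms with $|\nu|=1$ contribute $O(\varepsilon_m)$, and those with $|\nu|\ge2$ contribute $o(\varepsilon_m)$. In particular, $Y(t')$ and $Y(t'')$ tend to $Y(t)$.

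Now fix $\xi$, and let $\nu=\pm1$. For $t'$, the sublattice is given by $q\equiv nr\pmod p$, where $r=s+\rho'$ if $\nu=1$ and $r=s+\rho$ if $\nu=-1$. Its vectors off the line $\mathbb R(i-r)$ have length $\gg p$. So \eqref{cusp} applies for large $p$, with $\eta=i-r$ and $U=pU_{\xi g}(r)$. For $t''$, each fixed non-zero vector lies outside the sublattice once $p$ is large. Hence $H=o(p)$, and $\cE_{u,\ell}=o(\Psi_u(p))$. By \eqref{dom} and dominated convergence,
\begin{equation*}
Y_{m,g,\ell}(t')-Y_{m,g,\ell}(t'')=\frac{\chi_y}{p^{\beta+m}}\Big(\zeta(2u)p^uW^+_{m,g,\ell}(s)+\gamma_\ell(u)p^{1-u}W^-_{m,g,\ell}(s)\Big)+o(\varepsilon_m).
\end{equation*}
For $u=1/2$, the bracket is replaced by $p^{1/2}\log p\cdot W^+_{m,g,\ell}(s)$. On the other hand,
\begin{equation*}
0=Q(Y(t'))-Q(Y(t''))=\sum_{m\ge m_0}\sum_{g,\ell}\big((\partial_{m,g,\ell}Q)(Y(t))+o(1)\big)\big(Y_{m,g,\ell}(t')-Y_{m,g,\ell}(t'')\big).
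\end{equation*}
We have $\varepsilon_m=\varepsilon_{m_0}$ for $m\in\mathcal N$, and $\varepsilon_m=o(\varepsilon_{m_0})$ for the other $m>m_0$. Divide by $\varepsilon_{m_0}$ and pass to the limit. Both signs survive only if $\Re u_*=1/2\ne u_*$. They then carry the factors $e^{\pm iy\Im w}$, and we separate them by varying $y$. The constants $\gamma_{m,\ell}$ are $\zeta(2u)$, $\gamma_\ell(u)$ or $1$. They are non-zero because $\zeta(s)\ne0$ for $\Re s\ge1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2} in case \textup{(B)}]
Fix rational numbers $x_\infty$ and $x_p$, $p\in\cP$. By weak approximation, choose $s_n\in\Q$ tending to $x_\infty$ in $\mathbb R$ and to $x_p$ in $\Q_p$ for $p\in\cP$, with $\den s_n$ divisible by every other prime up to $2^n$.

Let $p\notin\cP$ and $\varrho\in\mathcal R$. By \eqref{Bgood}, we have $B_{g,p}(t_p+s_n+\varrho)=c_{\bv,p}(0)$, unless $p>2^n$ and $t_p$ lies in one of $O(1)$ classes modulo $p$. In all cases it is $1+O(p^{-\delta})$, since $\Re v<\kappa$ and
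\begin{equation*}
p^{v\nu}c_{\bv,p}(\nu)=\sum_{e\in\Z}c_{\w'+m,p}(e)\,p^{v(\nu-|\nu+e|)}.
\end{equation*}
The series $\sum_n\sum_{p>2^n}p^{-1-\delta}$ converges. Hence, for almost all $t$,
\begin{equation*}
\prod_{p\notin\cP}B_{g,p}(t_p+s_n+\varrho)\longrightarrow\prod_{p\notin\cP}c_{\bv,p}(0)\ne0,
\end{equation*}
simultaneously for the countably many choices of $(x_\infty,(x_p))$.

Put $s=s_n$ in Lemma \ref{tangent}, and use \eqref{euler}. Since $\den s_n\to\infty$, the terms with $m=m_0$ dominate. In the limit we get a linear combination of the functions of Lemma \ref{indep} which vanishes at all the points $(x_\infty,(t_p+x_p))$. These points are dense, and the coefficients are non-zero multiples of the numbers $(\partial_{m_0,g,\ell}Q)(Y(t))$. So Lemma \ref{indep} gives \eqref{goal}. This contradiction completes the proof of Theorem \ref{T2}.
\end{proof}

\section{Concluding remarks}
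Theorem \ref{T3} accounts for the whole commensurator of the modular group, and so for all congruence subgroups and Hecke operators. It does not treat real M\"obius maps outside $G$, since our proof needs the functions to share their cusps.

The hypothesis on $\w$ in Theorem \ref{T2} allows at most one $w_j$ in the open critical strip. It would be interesting to remove it. For $\w=(1/2,\dots,1/2)$, the function $\cL_\w$ is the Laplace transform of $|\zeta(1/2+iy)|^{2k}$, and our estimates do not apply.

Finally, these are results about functions. They do not decide the arithmetic nature of any single value of the series, or of $\zeta(2m+1)$.

\begin{thebibliography}{99}
\bibitem{bgk} S.~Banerjee, R.~Gupta and R.~Kumar, \emph{A note on odd zeta values over any number field and extended Eisenstein series}, J. Math. Anal. Appl. \textbf{531} (2024).
\bibitem{bs} S.~Banerjee and V.~Sahani, \emph{Transformation formulas for the higher power of odd zeta values and generalized Eisenstein series}, arXiv:2206.13331.
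\bibitem{bm} D.~R.~Bansal and B.~Maji, \emph{A number field analogue of Ramanujan's identity for $\zeta(2m+1)$}, arXiv:2407.03660.
\bibitem{berndt} B.~C.~Berndt, \emph{Modular transformations and generalizations of several formulae of Ramanujan}, Rocky Mountain J. Math. \textbf{7} (1977), 147--189.
\bibitem{bc} S.~Bettin and J.~B.~Conrey, \emph{Period functions and cotangent sums}, Algebra Number Theory \textbf{7} (2013), 215--242.
\bibitem{ccvw} P.~Chavan, S.~Chavan, C.~Vignat and T.~Wakhare, \emph{Dirichlet series under standard convolutions: variations on Ramanujan's identity for odd zeta values}, arXiv:2107.06457.
\bibitem{survey} A.~Dixit, \emph{Recent developments pertaining to Ramanujan's formula for odd zeta values}, arXiv:2312.15501.
\bibitem{dg} A.~Dixit and R.~Gupta, \emph{A Ramanujan-type formula for $\zeta^2(2m+1)$ and its generalizations}, arXiv:1901.10373; published as \emph{On squares of odd zeta values and analogues of Eisenstein series}, Adv. in Appl. Math. \textbf{110} (2019), 86--119.
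\bibitem{dkk} A.~Dixit, A.~Kesarwani and R.~Kumar, \emph{Explicit transformations of certain Lambert series}, arXiv:2012.12064.
\bibitem{gautam} Y.~S.~Gautam, \emph{A general Lambert-type series for number fields and it's applications}, arXiv:2612.33007.
\bibitem{hr} H.~Halberstam and H.-E.~Richert, \emph{Sieve Methods}, Academic Press, 1974.
\bibitem{kv} A.~A.~Karatsuba and S.~M.~Voronin, \emph{The Riemann Zeta-Function}, de Gruyter, 1992.
\bibitem{kolchin} E.~R.~Kolchin, \emph{Differential Algebra and Algebraic Groups}, Academic Press, 1973.
\bibitem{landreau} B.~Landreau, \emph{A new proof of a theorem of van der Corput}, Bull. London Math. Soc. \textbf{21} (1989), 366--368.
\bibitem{lz} J.~Lewis and D.~Zagier, \emph{Period functions for Maass wave forms. I}, Ann. of Math. \textbf{153} (2001), 191--258.
\bibitem{ostrowski} A.~Ostrowski, \emph{\"Uber Dirichletsche Reihen und algebraische Differentialgleichungen}, Math. Z. \textbf{8} (1920), 241--298.
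\bibitem{titch} E.~C.~Titchmarsh, \emph{The Theory of the Riemann Zeta-Function}, 2nd ed., Oxford University Press, 1986.
\end{thebibliography}
\end{document}
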